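\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Two observers in flat spacetime calculate the trace anomaly
in every even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inertial observer meets a rigidly accelerating and rotating observer
at one event in Minkowski space of even dimension. We normal order the
stress tensor of the second observer's heat bath with respect to the
first observer's vacuum, and show that its temperature independent part
fixes the Euler coefficient of the trace anomaly by an explicit linear
formula. The formula holds for any conformal field theory whose thermal
equilibrium has a local derivative expansion, and involves neither
curvature nor a regulator. For a scalar field in 1+1 dimensions it
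gives $R/24\pi$.
\end{abstract}

\maketitle

\section{Introduction}

Quantization gives the stress tensor of a conformal field theory a
nonzero trace in curved spacetimes of even dimension $d=2n$ \cite{CD}.
Up to removable terms, this anomaly consists of the Euler density and of
Weyl invariants \cite{DS}. Only the first survives in a conformally flat
spacetime. We normalize its coefficient $a$ by
\begin{equation}
\int_{S^d}\langle T^b{}_b\rangle=(-1)^{n+1}\,4a ,
\label{norm}
\end{equation}
so that $a=c/12$ for $d=2$ and $a=1/360$ for a scalar in $d=4$.
Following Massacand and Schmid \cite{MS}, Capri, Kobayashi and Lamb
\cite{CKL} obtained the anomaly of a free scalar in 1+1 dimensions by
comparing the states of two observers at a point. The appeal of this
method is that it uses only a difference of expectation values, which
is finite.

In higher dimensions the matter is harder. The vacuum stress tensor of a
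conformally flat spacetime is fixed by $a$ \cite{BC,HH}, but it is not a
difference and depends on the renormalization scheme. Eling {\it et al.}
\cite{EOTY} found the contribution of $a$ to the pressure of a uniformly
accelerated heat bath. For $d\geq4$ it is mixed with model dependent
terms. The chiral gravitational anomaly can be read off from a fluid in
flat space \cite{PTZ}, and the gauge field part of the trace anomaly
fixes a transport coefficient \cite{Yang}. In the related analysis of an
accelerated fluid in Ref.~\cite{KPTZ}, however, $a$ enters only a term
proportional to the curvature. The closest work is that of Advant
{\it et al.} \cite{ZA}, who showed that rotation can separate $a$ from
the model dependent terms in the high temperature partition function on a
sphere (see \cite{ZB} for defects). That relation concerns the total free
energy of a curved, compact space.

Here we obtain $a$, in every even dimension, from the normal ordered
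stress tensor at a single event of flat spacetime. To our knowledge no
such formula was known for $d\geq4$. The theory may be interacting. We
assume two things.

\noindent 1) Under a Weyl transformation the stress tensor is covariant
up to the c-number fixed by the anomaly. A difference of expectation
values is therefore exactly covariant.

\noindent 2) On a stationary background the equilibrium partition
function has a derivative expansion in local terms
\cite{Ban,Jen,EOTY,BLOS}. This is the usual hypothesis of hydrostatics,
expected whenever the thermal screening length is finite. The
coefficients in the expansion are arbitrary.

Section II describes the observers and defines a number $\Lambda$ from
their measurements. In section III we show that $a=\pi^n\Lambda/(n-1)!$,
and section IV contains our conclusions. The appendices supply a lemma and
check the result for free fields and for holographic theories.

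\section{Coordinate independent description of the two observers}

The first observer is inertial and uses the Minkowski vacuum. The second
follows an orbit of a Killing vector $\xi$ and is surrounded by a heat
bath in equilibrium with respect to $\xi$. They meet at $P_0$, where we
normalize $\xi$ to be the unit velocity $u$. With signature
$(-+\cdots+)$, put
\begin{equation}
\varpi^a{}_b=\partial_b\xi^a,\qquad K=\varpi^2,\qquad
m_j=-u\cdot K^ju .
\end{equation}
The acceleration is $\alpha=\varpi u$, and the spatial part of $\varpi$
is the vorticity. The matrix $K$ has $n$ eigenvalues $x_1,\dots,x_n$,
each occurring twice. We give $\tr K^j$ and $m_j$ the weight $j$.

Let $T$ be the temperature at $P_0$. By the second input, the stress
tensor of the bath, normal ordered with respect to the inertial vacuum,
has an expansion for $\varpi\ll T$ in which $T^{d-k}$ multiplies a
polynomial of degree $k$ in $\varpi$. We use only this local expansion,
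so the behaviour of $\xi$ far from $P_0$ plays no role. We call the term
with $k=d$, which is independent of $T$, $t^a{}_b$. If the theory violates
parity we drop the terms containing the $\epsilon$ tensor.

Scalars formed from $u$ and $\varpi$ are of even degree in $\varpi$.
Lorentz covariance therefore gives the energy current the form
\begin{equation}
t\,u=\theta(K)\,u,\qquad \theta(z)=\sum_{k=0}^n\theta_kz^k ,
\label{theta}
\end{equation}
where $\theta_k$ is a polynomial of weight $n-k$ in the $\tr K^j$ and
$m_j$. For a generic motion $u,Ku,\dots,K^{n-1}u$ are independent.
Hence $\theta$ is determined by real measurements, up to a constant
multiple of $\chi(z)=\prod_i(z-x_i)$. We also need the pressure along
the acceleration, $p=\alpha\cdot t\alpha/\alpha^2$.

Call a motion aligned if it consists of a unit acceleration along an axis
and rotations about that axis, with angular velocities
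$\omega_1,\dots,\omega_{n-1}$, the observer being on the axis. Then $K$
has eigenvalues $1,-\omega_1^2,\dots,-\omega_{n-1}^2$, and all $m_j=1$.
We evaluate our polynomials at a cyclic and an isotropic set of aligned
values,
\begin{eqnarray}
{\rm C}:&&\ (x_1,\dots,x_n)=(1,\zeta,\dots,\zeta^{n-1}),\qquad
\zeta=e^{2\pi i/n},\nonumber\\
{\rm I}:&&\ (x_1,\dots,x_n)=(1,1,\dots,1).
\end{eqnarray}
At C we have $\tr K^j=0$ for $1\leq j\leq n-1$. Now define
\begin{equation}
\Lambda=\frac1n\,\theta'(1)\Big|_{\rm C}
+(-1)^n\big[\,p-\theta(0)\,\big]_{\rm I},
\label{Lambda}
\end{equation}
where the prime is $\partial/\partial z$. The complex angular velocities
are only a compact way of writing a linear combination of the real
coefficients of $t$. Since $\chi=z^n-1$ at C and $\chi=(z-1)^n$ at I,
adding $\chi$ to $\theta$ changes the two terms of (\ref{Lambda}) by $+1$
and $-1$. Thus $\Lambda$ is unambiguous.

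The two states are most easily compared in the optical metric
$\hat g=g/|\xi|^2$, in which the bath has uniform temperature. On a
general stationary background the second input says that the part of the
generating functional responsible for $t$ is \cite{EOTY,BLOS}
\begin{equation}
W=\int\sqrt{\hat g}\,L+\int_0^1dr\int\sqrt{g_r}\,\sigma\,{\cal A}[g_r],
\qquad g_r=e^{2r\sigma}\hat g,\quad e^\sigma=|\xi| .
\label{W}
\end{equation}
Here ${\cal A}$ is the anomaly, in the scheme without removable terms. The
scalar $L$ is an unknown polynomial in $\xi$, the curvature of $\hat g$
and their covariant derivatives, with $d$ derivatives in all. We have
omitted a term $\int\sqrt g\,{\cal A}$ times the logarithm of the overall
temperature, whose variation vanishes on conformally flat backgrounds.

For the inertial vacuum we quote a known result \cite{BC,HH}. In a metric
$e^{2\phi}\eta_{ab}$ let
$P_{ab}=-\partial_a\partial_b\phi+\partial_a\phi\,\partial_b\phi
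-\frac12(\partial\phi)^2\eta_{ab}$ be the Schouten tensor. Then, in the
same scheme,
\begin{equation}
\langle T^a{}_b\rangle_{\rm vac}=\lambda N^a{}_b,\qquad
N=[s^n]\,\frac{\det(1+sP)}{1+sP},\qquad
\lambda=(-1)^{n+1}\frac{2(n-1)!}{(2\pi)^n}\,a ,
\label{vac}
\end{equation}
where $[s^n]$ extracts the coefficient of $s^n$. This is Eq.~(21) of
\cite{HH} with the Riemann tensor written in terms of $P$. Its trace is
\begin{equation}
{\cal A}=n\lambda\,[s^n]\det(1+sP),
\label{trace}
\end{equation}
and the value of $\lambda$ follows from (\ref{norm}) with $P=1/2$ on the
unit sphere.

\section{The trace anomaly}

All our statements are polynomial identities in $u$ and $\varpi$. We may
therefore continue $\xi\to i\xi$ to Euclidean signature, take $\varpi$
invertible, and put the origin at the zero of $\xi$. Then
\begin{equation}
\xi=\varpi x,\qquad K=-\varpi^2,\qquad w=\xi\cdot\xi=x\cdot Kx,\qquad
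m_j=\frac{x\cdot K^{j+1}x}{w},
\end{equation}
and $\hat g=dx^2/w$. At $P_0$ we have $w=1$.

By the first input we may calculate $t$ in the metric $\hat g$, where
$t\xi=\theta(K)\xi$ at every point. We vary (\ref{W}) at $g=\hat g$, using
$\sigma=0$ and $\delta\sigma=\frac12\xi^a\xi^b\delta g_{ab}$, and subtract
(\ref{vac}). This gives
\begin{equation}
t^a{}_b=\tau^a{}_b+{\cal A}\,\xi^a\xi_b-\lambda N^a{}_b ,
\label{split}
\end{equation}
where $\tau$ comes from $L$. Since $\Lambda$ is linear we take the three
terms in turn. The middle one has $\theta={\cal A}$, independent of $z$,
and $p=0$. At I the optical metric is that of
$\mathbb R\times S^{d-1}$, on which ${\cal A}=0$. So this term does not
contribute.

Next we show that $\tau$ does not contribute, whatever $L$ may be. Regard
${\cal L}=\sqrt{\hat g}\,L$ as a function of arbitrary $g$ and $\xi$, and
write
\begin{equation}
\delta{\cal L}=\sqrt g\,\big(\tfrac12\tau^{ab}\delta g_{ab}
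+E_a\delta\xi^a+\nabla_a\Theta^a\big).
\end{equation}
On a stationary background this is the $\tau$ of (\ref{split}), because a
stationary tensor is determined by stationary variations. General
covariance implies that, for every vector field $\eta$, the current
$\tau\eta-(E\cdot\eta)\xi+\Theta-L\eta$ is identically conserved, with
$\Theta$ evaluated on the Lie derivatives along $\eta$. It is therefore
the divergence of a local, covariant, antisymmetric tensor $U[\eta]$
\cite{Wald}. If $\eta$ preserves $\hat g$ and $\xi$ then $\Theta=0$, and
\begin{equation}
\tau^a{}_b\eta^b=L\eta^a+(E\cdot\eta)\,\xi^a+\hat\nabla_bU^{ab}[\eta].
\label{noether}
\end{equation}

Consider first the values I. There $\hat g=dx^2/|x|^2$, and the
dilatations together with the rotations that commute with $\varpi$ act
transitively. Local scalars are thus constant. The divergence of a local
vector is zero, since the vector has the same flux through every sphere
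$|x|={\rm const}$. Now ${\cal L}$ is unchanged by a constant rescaling of
$\xi$, because $L$ has exactly $d$ derivatives. Hence $E\cdot\xi$ is such
a divergence, and vanishes. Next take $\eta=x$, the dilatation, and
integrate the normal component of (\ref{noether}) over the unit sphere.
The last two terms drop out. As the acceleration is radial, we find
$p=L$.

Now take $\eta=\xi$ and write $\hat\nabla\cdot U[\xi]=\theta_U(K)\xi$. The
first two terms of (\ref{noether}) add to $\theta$ the $z$ independent
quantity $L+E\cdot\xi$, which at I equals $p$. We are left with
\begin{equation}
\Lambda[\tau]=\frac1n\,\theta_U'(1)\Big|_{\rm C}
-(-1)^n\,\theta_U(0)\Big|_{\rm I}.
\label{left}
\end{equation}

The tensor $U[\xi]$ is built from the optical geometry with $d-1$
derivatives. We show in Appendix A that any such tensor is a sum of terms
of the two kinds
\begin{eqnarray}
U_1&=&f\,\big(w\,\varpi K^k-K^k\xi\wedge Kx\big),\qquad k\geq0,
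\label{U1}\\
U_2&=&f\,K^j\xi\wedge\big(K^{l+1}x-m_lKx\big),\qquad j\geq0,\ l\geq1 .
\label{U2}
\end{eqnarray}
Both indices are up, and $(v\wedge v')^{ab}=v^av'^b-v^bv'^a$. The scalar
$f$ is a polynomial in the $\tr K^i$ and $m_i$. Its weight is $n-1-k$ in
$U_1$ and $n-1-j-l$ in $U_2$.

To take the divergence $w^n\partial_b(w^{-n}U^{ab})$ we use
$\partial w=2Kx$ and $w\,\partial m_i=2(K^{i+1}-m_iK)x$. With
$f_i=\partial f/\partial m_i$, define
\begin{eqnarray}
D_l[f]&=&w^n\,\partial\cdot\big(w^{-n}fK^{l+1}x\big)\nonumber\\
&=&f\,\big(\tr K^{l+1}-2n\,m_{l+1}\big)
+2\sum_if_i\,(m_{i+l+1}-m_im_{l+1}).
\label{D}
\end{eqnarray}
The field $K^j\xi$ is divergence free and commutes with $w^{-n}fK^{l+1}x$.
So the divergence of $fK^j\xi\wedge K^{l+1}x$ is $D_l[f]K^j\xi$, and we
obtain
\begin{eqnarray}
\theta_{U_1}(z)&=&2z^{k+1}\Big[-(n-1)f+\sum_if_i\,(z^i-m_i)\Big]
-z^kD_0[f],\\
\theta_{U_2}(z)&=&z^j\big(D_l[f]-D_0[m_lf]\big).
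\end{eqnarray}

At both C and I all $m_i=1$, so that $D_l[f]=f(\tr K^{l+1}-2n)$. At I this
vanishes, and therefore $\theta_U(0)=0$ for both kinds of term. At C we
have $D_l[f]=-2nf$ for $l\leq n-2$. If $j=0$ then $\theta_{U_2}$ is
independent of $z$. If $j\geq1$ then $l\leq n-2$, and $\theta_{U_2}$
vanishes. For $U_1$, the traces on which $f$ can depend all vanish at C,
so Euler's relation gives $\sum_ii f_i=(n-1-k)f$. Thus
\begin{equation}
\theta_{U_1}'(1)\big|_{\rm C}
=2f\,\big[-(n-1)(k+1)+(n-1-k)+nk\big]=0 .
\end{equation}
Both terms of (\ref{left}) are zero, and so $\Lambda[\tau]=0$.

It remains to evaluate the vacuum term. With $\phi=-\frac12\ln w$, the
Schouten tensor of $\hat g$ with one index raised is
\begin{equation}
P=K-\frac{Kx\otimes Kx}{w}-\frac{m_1}{2}.
\end{equation}
Every $K^k\xi$ is orthogonal to $Kx$. Hence $N\xi=\theta_N(K)\xi$, with
\begin{equation}
\theta_N(z)=[s^n]\,\frac{\det(1+sP)}{1+s(z-m_1/2)} .
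\end{equation}
For an aligned motion $P$ has the eigenvalue $1/2$ along $\xi$, the
eigenvalue $-1/2$ along the acceleration, and the double eigenvalues
$x_i-1/2$ for $i\geq2$. The second of these shows that the pressure of $N$
is $\theta_N(0)$, so the values I contribute nothing. At C we use
$\prod_{k=0}^{n-1}(1-s/2+s\zeta^k)=(1-s/2)^n+O(s^n)$ to find
\begin{equation}
\det(1+sP)=\frac{(1-s/2)^{2n+1}}{1+s/2}+O(s^n).
\end{equation}
Putting $s=-2r$, we get
\begin{equation}
\theta_N'(1)\big|_{\rm C}
=-\Big(-\frac12\Big)^{n-1}[r^{n-1}]\,\frac{(1+r)^{2n+1}}{(1-r)^3}.
\end{equation}
The substitution $y=r/(1+r)^2$ turns the last coefficient into the residue
of $y^{-n}(1-4y)^{-2}dy$, which is $n4^{n-1}$. Thus
$\Lambda[N]=-(-2)^{n-1}$, and (\ref{split}) gives
$\Lambda=(-2)^{n-1}\lambda$. Inserting $\lambda$ from (\ref{vac}) we
arrive at the result
\begin{equation}
a=\frac{\pi^n}{(n-1)!}\left\{\frac1n\,\theta'(1)\Big|_{\rm C}
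+(-1)^n\big[\,p-\theta(0)\,\big]_{\rm I}\right\}.
\label{main}
\end{equation}
By (\ref{trace}), this determines the trace in every conformally flat
spacetime.

For $d=2$ we may take $\theta=-\rho$, where $\rho$ is the energy density
of $t$, so that $\Lambda=-(\rho+p)$ at unit acceleration. A free scalar
has $\rho=p=-\alpha^2/24\pi$. Then $\lambda=1/12\pi$, and (\ref{trace}) is
the $R/24\pi$ of Ref.~\cite{CKL}.

For $d=4$ the result can be written with real quantities only. Let
$\vec\omega$ be the vorticity. Write the energy flux of $t$ for a general
motion, and its enthalpy for parallel $\vec\alpha$ and $\vec\omega$, as
\begin{equation}
\vec q=(q_1\alpha^2+q_2\omega^2)\,\vec\alpha\times\vec\omega,\qquad
\rho+p=h_0\alpha^4+h_1\alpha^2\omega^2+h_2\omega^4 .
\end{equation}
Since $Ku=\alpha^2u+\vec\omega\times\vec\alpha$, we may take $\theta_2=0$,
$\theta_1=q_1\alpha^2+q_2\omega^2$ and
$\theta_0=-\rho-\alpha^2\theta_1$. The values C and I are $\omega^2=1$ and
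$\omega^2=-1$. Equation (\ref{main}) becomes
\begin{equation}
a=\pi^2\Big[\,h_0-h_1+h_2+\tfrac12\,(3q_1-q_2)\Big].
\label{four}
\end{equation}
In units of $1/360\pi^2$, Appendix B gives
\begin{center}
\begin{tabular}{lcccc}
 & $\quad h_0-h_1+h_2\quad$ & $\quad q_1\quad$ & $\quad q_2\quad$
 & $\quad a/\pi^2\quad$\\ \hline
conformal scalar & $-1$ & $1$ & $-1$ & $1$\\
Dirac field & $-16$ & $31$ & $39$ & $11$
\end{tabular}
\end{center}
The last column contains the known values $a=1/360$ and $a=11/360$.

\section{Conclusion}

Given the two inputs, the Euler anomaly of a conformal field theory in any
even dimension is the linear combination (\ref{main}) of flat space
transport coefficients. Each coefficient is finite and independent of the
renormalization scheme. Each may also depend on the couplings of the
theory, but this dependence cancels in $\Lambda$.

For $d\geq4$ the rotation cannot be dispensed with. A uniformly
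accelerated bath has the optical geometry $\mathbb R\times H^{d-1}$, and
its $t$ has a single coefficient. Adding $\hat R^n$ to $L$ changes that
coefficient without changing $a$. For $d=2$ this optical geometry is flat,
which is why acceleration alone suffices there.

We have not derived the second input from more basic axioms. Also, the
Weyl invariant terms of the anomaly do not enter $t$, so (\ref{main}) says
nothing about their coefficients.

\appendix
\renewcommand{\theequation}{\thesection\arabic{equation}}

\section{}

We derive (\ref{U1}) and (\ref{U2}) with Dirac's null cone \cite{Dirac}.
In $\mathbb R^{d+1,1}$, with $\langle Y,Y\rangle=-2Y^+Y^-+\vec Y^2$, the
surface $Y=w^{-1/2}(1,x^2/2,x)$ has the induced metric $\hat g$. Let $X$
act as $\varpi$ on $\vec Y$ and as zero on $Y^\pm$, and put $A=-X^2$. Then
$\xi=XY$, and the surface is given by
\begin{equation}
\langle Y,Y\rangle=0,\qquad\langle Y,AY\rangle=1 .
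\end{equation}
On it $\langle Y,A^{j+1}Y\rangle=m_j$. The normal space is spanned by the
null vectors $Y$ and $Z=AY-\frac12m_1Y$, with $\langle Y,Z\rangle=1$. The
tangential projector
\begin{equation}
\Pi=1-Y\otimes Z-Z\otimes Y
\end{equation}
is therefore polynomial in $X$ and $Y$.

A covariant derivative is an ordinary derivative followed by $\Pi$, and
the curvature is given by Gauss's equation. So every tensor built from
$\xi$, the curvature and their derivatives is a sum of contractions of
factors $X$ and $Y$, with $\Pi$ acting on the free indices. Give $X$ the
order $1$ and $Y$ the order $-1$. Then $\xi$ and $\Pi$ have order zero, and
each derivative raises the order by one.

Since $X$ is antisymmetric, the nonzero full contractions are products of
the $\tr K^j$ and $m_j$, each of order $2j$. An antisymmetric tensor is
thus a sum of such scalars multiplying $\Pi X^{2k+1}\Pi$ or
$\Pi X^iY\wedge\Pi X^{i'}Y$. The order of $U[\xi]$ is $2n-1$, so $i+i'$ is
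odd. Up to constant factors these objects are as follows.

The vector $\Pi X^{2j+1}Y$ is $K^j\xi$. The vectors $\Pi Y$ and $\Pi X^2Y$
vanish. The vector $\Pi X^{2l+2}Y$ is the $\hat g$ gradient of $m_l$,
namely $K^{l+1}x-m_lKx$. Finally, $\Pi X^{2k+1}\Pi$ is the exterior
derivative of the one-form $K^k\xi\cdot dx/w$, which with its indices
raised is $w\,\varpi K^k-K^k\xi\wedge Kx$. This gives (\ref{U1}) and
(\ref{U2}), and counting orders gives the stated weights of $f$.

\section{}

We check (\ref{main}) in three cases. None of them is used in its
derivation.

For a free field the normal ordered tensor is a sum over the images
$e^{k\beta\varpi}x$, $k\neq0$, with $\beta=1/T$. We extract its expansion
by the method of Refs.~\cite{BBP,PBB}. The term of order $\beta^0$ in the
Laurent expansion of one image is multiplied by
$\sum_{k\neq0}(\pm1)^k=-1$, the sum being defined by analytic
continuation. Put
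\begin{equation}
M(z)=4\sin^2\frac{\beta\sqrt z}{2},\qquad
S(z)=\frac{\sin\beta\sqrt z}{\sqrt z},\qquad
H(z)=\frac{\tan(\beta\sqrt z/2)}{\sqrt z}.
\end{equation}
Without an argument these are evaluated on $K$. The squared distance to
the first image is $Q=x\cdot Mx$. For an aligned motion
$Q=\mu\equiv4\sin^2(\beta/2)$.

Take first the conformal scalar with $n\geq2$. Applying the improved stress
tensor to the image propagator $(n-2)!/(4\pi^nQ^{n-1})$ gives
\begin{eqnarray}
t=-\frac{(n-1)!}{4\pi^n}\,[\beta^0]\bigg\{&&
\frac1{Q^n}\Big(2-\frac{nM-\frac12\tr M}{2n-1}\Big)\nonumber\\
&&+\frac{n}{Q^{n+1}}\Big(\frac{Mx\otimes Mx-|Mx|^2}{2n-1}
-4\,S\xi\otimes S\xi\Big)\bigg\}.
\label{scalar}
\end{eqnarray}
For an aligned motion the part of the braces that makes $\theta$ depend on
$z$ is
\begin{equation}
-\frac{n}{2n-1}\,\frac{M(z)}{\mu^n}-4n\,\frac{S(z)\sin\beta}{\mu^{n+1}} .
\end{equation}
For $j\geq2$ the function $\beta\mu^{-j}\sin\beta$ is proportional to
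$\beta\,\partial_\beta\mu^{1-j}$ and has no constant term. It follows that
$p=\theta(0)$ at I. At C we use $M'(1)=\beta\sin\beta$,
$S'(1)=\frac12(\beta\cos\beta-\sin\beta)$ and $\cos\beta=1-\mu/2$. Only the
term $-\frac12\sin\beta$ in $S'(1)$ contributes, and (\ref{main}) gives
\begin{equation}
a=-\frac12\,[\beta^0]\,\frac{\sin^2\beta}{(2\sin\frac\beta2)^{2n+2}} .
\end{equation}
For $d=4,6,8$ the integrated anomaly (\ref{norm}) is then $-1/90$, $1/756$
and $-23/113400$, in agreement with the known values \cite{CA}. The scalar
has an unscreened static mode, which evidently does not affect this term.

In four dimensions, for an aligned motion with $x_2=y=-\omega^2$, the flux
coefficient is $\theta_1=[\theta(1)-\theta(y)]/(1-y)$. Expanding
(\ref{scalar}) gives $\theta_1=(1+y)/360\pi^2$. At I it gives
$\rho+p=-[\beta^0](8/\mu^2-4/3\mu)/4\pi^2=-1/360\pi^2$.

For the Dirac field in four dimensions the image also carries a spinor
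rotation. Taking the spinor trace, and fixing the overall factor by the
Stefan--Boltzmann law, we get
\begin{equation}
t=\frac1{\pi^2}\,[\beta^0]\,
\cos\frac{\beta\sqrt{x_1}}2\cos\frac{\beta\sqrt{x_2}}2
\left\{\frac2{Q^2}
-\frac{8\,(H\xi\otimes S\xi+S\xi\otimes H\xi)}{Q^3}\right\}.
\end{equation}
At I this gives
$\rho+p=(8/\pi^2)[\beta^0]\cos^2(\beta/2)/\mu^2=-2/45\pi^2$. For the flux
we need
\begin{eqnarray}
\frac{[H(1)-H(y)]S(1)+[S(1)-S(y)]H(1)}{1-y}
&=&-\frac{\beta^4}{24}+\Big(\frac{1+y}{120}-\frac1{72}\Big)\beta^6+\cdots,\\
\frac{\cos(\beta/2)\cos(\beta\sqrt y/2)}{\mu^3}
&=&\frac1{\beta^6}+\Big(\frac14-\frac{1+y}8\Big)\frac1{\beta^4}+\cdots .
\end{eqnarray}
The constant term of the product, multiplied by $-8/\pi^2$, is
$\theta_1=(31-39y)/360\pi^2$. This completes the table in section III.

As an interacting example we take a theory dual to Einstein gravity with
unit AdS radius. Consider a Kerr--AdS black hole with horizon radius
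$\sqrt\varepsilon$ and rotation parameters $b_1,\dots,b_n$. Put $b_0=1$,
and let $\partial_0$ be the time translation and $\partial_j$ the rotations
of the boundary. The normal ordered tensor is \cite{GPP,BLLM}
\begin{equation}
\frac{\prod_{j=0}^n(\varepsilon+b_j^2)}{16\pi G\,\varepsilon\,|\eta|^d}
\Big(1-d\,\frac{\eta\otimes\eta}{\eta\cdot\eta}\Big),\qquad
\eta=\sum_{j=0}^nb_j\partial_j .
\end{equation}
The equilibrium vector and its surface gravity are
\begin{equation}
\xi=\sum_{j=0}^n\frac{b_j\partial_j}{\varepsilon+b_j^2},\qquad
\kappa=\sqrt\varepsilon\,\Big(\sum_{j=0}^n\frac1{\varepsilon+b_j^2}
-\frac1\varepsilon\Big).
\end{equation}
These formulas treat the $n+1$ commuting conformal generators alike. Their
derivative expansion is polynomial in the local data, so we may continue it
to a rigid motion in flat space. To do so we set one $b_j$ to zero and the
other $b_j^2$ to $-\varepsilon v(x_j)$, where $v(z)$ is the small solution
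of $v=\varepsilon z(1-v)^2$. For an aligned motion, with $v=v(1)$, the
quantities before expansion in $T$ are
\begin{equation}
p=\frac{\prod_j(1-v(x_j))}{16\pi G\,v^n},\qquad
\theta(z)=p\,\Big[1-2n\frac{1-v(z)}{1-v}\Big],\qquad
2\pi T=\frac1{\sqrt\varepsilon}\sum_j\frac1{1-v(x_j)} .
\end{equation}
At I we have $(2\pi T)^2=n^2/v$, while $p-\theta(0)$ is proportional to
$v^{-n}(1-v)^{n-1}$. This has no temperature independent term. At C, up to
relative errors $O(\varepsilon^n)$ that cannot reach the constant term,
\begin{equation}
(2\pi T)^2=\frac{n^2}{\varepsilon},\qquad
\frac{\theta'(1)}n=\frac1{8\pi G}\,\frac{v^{1-n}}{1+v}.
\end{equation}
The constant term of $v^{1-n}/(1+v)$ as a series in $\varepsilon$ is the
residue of $v^{-n}(1-v)^{-1}dv$, which is $1$. Hence $\Lambda=1/8\pi G$
and $a=\pi^n/[8\pi G\,(n-1)!]$. This is the holographic anomaly in every
even dimension \cite{HS,ISTY}.

\begin{thebibliography}{99}
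\bibitem{CD} D.~M. Capper and M.~J. Duff, Nuovo Cimento A {\bf 23}, 173
(1974).
\bibitem{DS} S. Deser and A. Schwimmer, Phys. Lett. B {\bf 309}, 279
(1993).
\bibitem{MS} C.~M. Massacand and C. Schmid, Ann. Phys. (N.Y.) {\bf 231},
363 (1994).
\bibitem{CKL} A.~Z. Capri, M. Kobayashi and D.~J. Lamb, hep-th/9508077.
\bibitem{BC} L.~S. Brown and J.~P. Cassidy, Phys. Rev. D {\bf 16}, 1712
(1977).
\bibitem{HH} C.~P. Herzog and K.-W. Huang, arXiv:1301.5002.
\bibitem{EOTY} C. Eling, Y. Oz, S. Theisen and S. Yankielowicz,
arXiv:1301.3170.
\bibitem{PTZ} G.~Yu. Prokhorov, O.~V. Teryaev and V.~I. Zakharov,
Phys. Rev. Lett. {\bf 129}, 151601 (2022).
\bibitem{Yang} S.-Z. Yang {\it et al.}, arXiv:2604.23849.
\bibitem{KPTZ} R.~V. Khakimov, G.~Yu. Prokhorov, O.~V. Teryaev and
V.~I. Zakharov, arXiv:2308.08647.
\bibitem{ZA} A. Advant, H. Anand, N. Benjamin, V. Kumar, S. Minwalla,
J. Mukherjee, S. Pal, A. Rahaman and P. Ray, arXiv:2609.03013.
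\bibitem{ZB} {\it From $Z$ to $b$: rotating defect partition functions and
Weyl anomalies}, arXiv:2612.21975.
\bibitem{Ban} N. Banerjee {\it et al.}, JHEP {\bf 09} (2012) 046.
\bibitem{Jen} K. Jensen {\it et al.}, Phys. Rev. Lett. {\bf 109}, 101601
(2012).
\bibitem{BLOS} N. Benjamin, J. Lee, H. Ooguri and D. Simmons-Duffin,
arXiv:2306.08031.
\bibitem{Wald} R.~M. Wald, J. Math. Phys. {\bf 31}, 2378 (1990);
V. Iyer and R.~M. Wald, Phys. Rev. D {\bf 50}, 846 (1994).
\bibitem{Dirac} P.~A.~M. Dirac, Ann. Math. {\bf 37}, 429 (1936).
\bibitem{BBP} F. Becattini, M. Buzzegoli and A. Palermo, arXiv:2007.08249.
\bibitem{PBB} A. Palermo, M. Buzzegoli and F. Becattini, arXiv:2106.08340.
\bibitem{CA} A. Cappelli and G. D'Appollonio, Phys. Lett. B {\bf 487}, 87
(2000).
\bibitem{GPP} G.~W. Gibbons, M.~J. Perry and C.~N. Pope, hep-th/0408217
and hep-th/0507034.
\bibitem{BLLM} S. Bhattacharyya, S. Lahiri, R. Loganayagam and
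S. Minwalla, arXiv:0708.1770.
\bibitem{HS} M. Henningson and K. Skenderis, JHEP {\bf 07} (1998) 023.
\bibitem{ISTY} C. Imbimbo, A. Schwimmer, S. Theisen and S. Yankielowicz,
hep-th/9910267.
\end{thebibliography}

\end{document}
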